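# A Cube-Root Law for the Superradiant Instability of Static Black Holes in STU Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a charged scalar field on the static four-charge black holes of STU supergravity, at zero or nonzero temperature. Numerical work has found slowly growing massive modes on extremal black holes with unequal charges. We prove that every black hole in the family with two different nonzero charges is unstable to suitably charged scalars, in every multipole and for every scalar mass, including zero. The instability can be arbitrarily fast. For scalar charges $\lambda q_i$ with $\lambda\to\infty$, the largest growth rate in each multipole is $(\gamma_*\kappa^{1/3}+o(1))\lambda^{1/3}$. Here $\gamma_*>0$ is a universal constant, and $\kappa$ measures the curvature of the electrostatic potential at its extrema. We also prove an $O(\lambda^{1/3})$ bound that is uniform in the multipole.

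## 1 Introduction

A bosonic wave can be amplified by a rotating or charged black hole, and it can grow exponentially if it is also confined [3, 4]. Such growth has been proved for massive scalars on Kerr [5] and for charged scalars on Kerr–Newman–de Sitter [6]. For the extremal Reissner–Nordström (RN) black hole, in contrast, the scalar mass does not trap superradiant waves [7].

Mai, Yang and Lü [1] found numerically that two-charge truncations of the extremal STU black holes have growing quasi-bound states. They concluded that these black holes are unstable unless all four charges agree. Their tabulated growth rates satisfy $M\,\mathrm{Im}\,\omega<10^{-4}$. A sequel [2] found unstable quasinormal modes for large charge ratios, and suggested on empirical grounds that massless scalars are excluded. Related instabilities of massive fields occur in nonlinear electrodynamics [8, 9], and Hod gave a WKB criterion for their onset [10]. Rapid growth at large scalar charge has been found for a black hole enclosed by a mirror [11, 12].

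In this paper we prove that unequal charges imply instability, and we extend this to four independent charges, all temperatures, all multipoles and all scalar masses. We also determine the growth rate at large scalar charge. It is unbounded, although no mirror is present.

The reason is that, with several Maxwell fields, the potential energy of the scalar can have an extremum outside the horizon. Waves of one sign of charge are then trapped near the extremum, and they grow by emitting waves of the other sign. This mechanism goes back to Schiff, Snyder and Weinberg [13], and it is studied in flat-space models in [14, 15]. Localization of eigenvalues at critical points is familiar for Schrödinger operators with imaginary potentials [16]. Our turning-point methods are classical [19]. What is new here is the instability theorem, the growth law and the uniform bound.

The paper is organized as follows. Section 2 sets up the radial equation. Section 3 treats the two local problems, a uniform field and a quadratic extremum. Section 4 states the main results and proves the growth law. We conclude in Section 5. The uniform bound is proved in Appendix A.

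## 2 Model Setup

The static electric black holes of the STU model are [17]

$$
ds^2=-N^2dt^2+\frac{dr^2}{N^2}+\varrho^2d\Omega_2^2,\qquad \varrho^4=\prod_{i=1}^4(r+p_i),\qquad N^2=\frac{r(r-\mu)}{\varrho^2},
$$

$$
A_i=-\frac{e_i}{r+p_i}\,dt,\qquad e_i=\sqrt{p_i(p_i+\mu)},\qquad \mu,\,p_i\ge0 . \tag{2.1}
$$

The dilatons do not enter the test-field equation. The charges are $Q_i=e_i/4$, the mass is $M=\mu/2+\sum_ip_i/4$, and the horizon is at $r=\mu$. The extremal solutions of [1] have $\mu=0$, in which case we require all $p_i>0$. Equal $p_i$ give the RN black hole.

Let $\Phi$ have mass $m_p\ge0$ and charges $\lambda q_i$, with $q\in\mathbb R^4$ fixed and $\lambda>0$. It obeys $(D^\nu D_\nu-m_p^2)\Phi=0$, where $D=\nabla-i\lambda\sum_iq_iA_i$. Set $\Phi=e^{-i\omega t}\varrho^{-1}\psi(y)Y_{\ell m}$, with tortoise coordinate $y\in\mathbb R$ defined by $dy=dr/N^2$. Then

$$
\psi_{yy}+\big[(\omega-\lambda u)^2-V\big]\psi=0, \tag{2.2}
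$$

$$
u=\sum_{i=1}^4\frac{q_ie_i}{r+p_i},\qquad V=\frac{\varrho_{yy}}{\varrho}+m_p^2N^2+\ell(\ell+1)\frac{N^2}{\varrho^2}.
$$

The functions $u$, $V$, $(\log\varrho)_y$ and $(\log N)_y$ are smooth in $1/(1+r)$ on the compactified exterior. The vector field $\partial_y$ is smooth there and vanishes at both ends. Hence these functions and all their $y$-derivatives are bounded, and the derivatives tend to zero as $y\to\pm\infty$. The pair $(\lambda u,V)$ tends to $(\omega_c,0)$ at the horizon, where $\omega_c=\lambda u|_{r=\mu}$, and to $(0,m_p^2)$ at infinity.

A *growing mode* is a nonzero solution $\psi\in L^2(\mathbb R)$ of (2.2) with $\mathrm{Im}\,\omega>0$. It lies in $H^2(\mathbb R)$, is ingoing at the horizon, and decays exponentially at infinity. The definition covers both the unstable quasi-bound states of [1] and the unstable quasinormal modes of [2]. We write $\Gamma_\ell(\lambda)$ for the supremum of $\mathrm{Im}\,\omega$ over growing modes with multipole $\ell$, and set $\Gamma_\ell=0$ if there are none.

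## 3 Local analysis for complex frequencies

### 3.1 Condition on the frequency

Multiply (2.2) by $\bar\psi$, integrate, and take the imaginary part. A growing mode then satisfies

$$
\int(\mathrm{Re}\,\omega-\lambda u)\,|\psi|^2\,dy=0 . \tag{3.1}
$$

Thus $\mathrm{Re}\,\omega$ lies in the range of $\lambda u$. If $u$ is decreasing, this is the usual window $0<\mathrm{Re}\,\omega<\omega_c$. If $u$ has an extremum, the range can be larger.

In [1, 2] the condition $\mathrm{Re}\,\omega<\omega_c$ is inferred by taking the total charge of the mode to be positive. By (3.1) that charge is zero, and Section 4.4 shows that the condition can fail.

### 3.2 Uniform electric field

Let $U(0,x)$ be the parabolic cylinder function, and define

$$
g_+(\xi)=U(0,\sqrt2\,e^{-i\pi/4}\xi),\qquad g_-(\xi)=U(0,\sqrt2\,e^{-3i\pi/4}\xi).
$$

Both solve $g''+\xi^2g=0$, and their Wronskian has modulus $\sqrt2$.

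We use the following expansions, which may be differentiated [18, §12.9]. For large $x$ with $|\arg x|\le\pi/2$,

$$
U(0,x)=x^{-1/2}e^{-x^2/4}\big(1+O(x^{-2})\big).
$$

For $\pi/2\le\pm\arg x\le\pi$ one adds the term $\pm i\sqrt2\,x^{-1/2}e^{x^2/4}(1+O(x^{-2}))$. The added exponential is no larger than the first when $|\arg x|\le3\pi/4$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, it follows that

$$
\langle\xi\rangle^{1/2}|g_\pm|+\langle\xi\rangle^{-1/2}|g_\pm'|\le C\,|e^{\pm i\xi^2/2}|\qquad(\mathrm{Im}\,\xi\ge0). \tag{3.2}
$$

For $3\pi/4\le\arg\xi\le\pi$ and bounded $\mathrm{Im}\,\xi^2$, there is a constant $c\ne0$ such that

$$
\begin{aligned}
g_+&=c\,\xi^{-1/2}\big(e^{i\xi^2/2}+i\sqrt2\,e^{-i\xi^2/2}+O(\xi^{-2})\big),\\
g_+'&=ic\,\xi^{1/2}\big(e^{i\xi^2/2}-i\sqrt2\,e^{-i\xi^2/2}+O(\xi^{-2})\big).
\end{aligned} \tag{3.3}
$$

The factor $\sqrt2$ is the superradiant amplification on reflection. The next lemma shows that a uniform field, however strong, cannot by itself support a growing mode.

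For a function $w=a(s)+i\gamma$, with $a$ real and $\gamma>0$ constant, define

$$
\rho=(|w|^2+|a'|)^{1/2},\qquad \mathcal N[\psi]=\rho^{1/2}|\psi|+\rho^{-1/2}|\psi'| . \tag{3.4}
$$

**Lemma 1.** *Let $w=\alpha+Es+i\gamma$ with $\alpha,E$ real, and let $\psi''+w^2\psi=F$ on $[-T,T]$. With an absolute constant $C$,*

$$
\mathcal N[\psi](0)\le Ce^{-\gamma T}\max_\pm\mathcal N[\psi](\pm T)+\frac C\gamma\sup\rho^{-1/2}|F| .
$$

*Proof.* For $E>0$, put $h_\pm=E^{-1/4}e^{\pm\alpha\gamma/E}g_\pm(w/\sqrt E)$. These solve the homogeneous equation, and their Wronskian has modulus $\sqrt2$. By (3.2), $\mathcal N[h_\pm]\le Ce^{\mp\gamma s}$. For $E<0$ we reflect $s$, and for $E=0$ we use $h_\pm=w^{-1/2}e^{\pm iws}$.

The Wronskian of $\psi$ and $h_\pm$ has derivative $Fh_\pm$, up to sign. Integrating from $0$ to $\pm T$ bounds both Wronskians at $s=0$ by the right-hand side of the claim. Expanding $(\psi,\psi')(0)$ in the basis $(h_\pm,h_\pm')(0)$ finishes the proof. ∎

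### 3.3 Quadratic extremum

Near a maximum of $u$, a rescaling of (2.2) leads to the parameter-free equation

$$
f''+(z+s^2)^2f=0,\qquad s\in\mathbb R. \tag{3.5}
$$

Let $\mathcal Z$ be the set of $z$ with $\mathrm{Im}\,z>0$ for which (3.5) has a nonzero $L^2$ solution, and put

$$
\gamma_*=\sup_{z\in\mathcal Z}\mathrm{Im}\,z .
$$

**Theorem 1.** *The set $\mathcal Z$ is discrete. For all large integers $n$ it contains a point*

$$
z_n=-\Big[\tfrac38\big((2n+1)\pi-i\ln2\big)\Big]^{2/3}+O(n^{-4/3}). \tag{3.6}
$$

*In particular, $\mathcal Z$ is infinite and $\gamma_*>0$.*

*Proof.* Write $z=-\sigma^2$ and $S=\frac23\sigma^3$. Let $S$ range over the disc

$$
|S-S_n|\le\tfrac1{10},\qquad S_n=\tfrac14\big((2n+1)\pi-i\ln2\big).
$$

Choose $\sigma$ close to the positive real axis. Since $\mathrm{Im}\,S<0$, we have $\mathrm{Im}\,z>0$. For $s\ge0$ define

$$
\xi(s)=(s-\sigma)\big(\tfrac23(s+2\sigma)\big)^{1/2},\qquad\text{so that}\qquad \tfrac12\xi^2=\tfrac13s^3+zs+S .
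$$

The quantity $\mathrm{Im}\,\xi^2$ increases strictly and vanishes once, and $\xi$ never vanishes. The path $\xi(s)$ starts in the second quadrant and ends in the first. Since it meets the axes only once, it stays in the upper half-plane.

Put $f=\xi'^{-1/2}g$. Equation (3.5) becomes

$$
g_{\xi\xi}+\xi^2g=\chi g,\qquad \chi=\frac{\{\xi,s\}}{2\xi'^2},
$$

where $\{\xi,s\}$ is the Schwarzian derivative. From $\xi'=(s+\sigma)(\frac23(s+2\sigma))^{-1/2}$ we obtain

$$
\int_0^\infty|\chi\xi'|\,ds\le C\int_0^\infty(s+|\sigma|)^{-5/2}ds=O(1/n).
$$

Solve for $g$ by variation of constants from $s=\infty$, using the basis $g_\pm$ and the leading term $g_+$. By (3.2) and the monotonicity of $\mathrm{Im}\,\xi^2$, the Volterra operator has norm $O(1/n)$ in the norm $\sup\langle\xi\rangle^{1/2}|g\,e^{-i\xi^2/2}|$. The Neumann series therefore gives a solution, analytic in $S$, with

$$
\langle\xi\rangle^{1/2}|g-g_+|+\langle\xi\rangle^{-1/2}|g_\xi-g_+'|\le\frac Cn\,|e^{i\xi^2/2}| .
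$$

In particular $f\in L^2(0,\infty)$. At $s=0$ we have $\xi^2/2=S$ and $\xi''/\xi'^2=O(|\sigma|^{-3/2})$. Hence (3.3) gives

$$
f(0)f'(0)=ic^2\big(e^{2iS}+2e^{-2iS}+O(1/n)\big).
$$

The leading term has a simple zero at $S_n$. By Rouché's theorem, $f(0)f'(0)$ vanishes at some $S=S_n+O(1/n)$. There the odd or even extension of $f$ is an $L^2$ solution on $\mathbb R$. This proves (3.6).

For discreteness, apply Sibuya's theorem [20, Theorem 6.1] in the variable $e^{-i\pi/6}s$. It gives a solution $f_0(s,z)$, entire in $z$, with $f_0\sim s^{-1}e^{i(s^3/3+zs)}$ as $s\to+\infty$, and this asymptotic relation may be differentiated. For $\mathrm{Im}\,z>0$, $f_0$ decays exponentially and every independent solution grows.

By parity, $\mathcal Z$ is therefore the zero set of $f_0(0,z)f_0'(0,z)$ in the upper half-plane. The computation above shows that this entire function is not identically zero. ∎

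## 4 Fast instability of STU black holes

### 4.1 The growth law

Let $y_j$ be the nondegenerate critical points of $u$ outside the horizon. There are finitely many, because $u$ is rational in $r$. Put

$$
u_j=u(y_j),\qquad \kappa_j=\tfrac12|u_{yy}(y_j)|=\tfrac12N^4|u_{rr}|\Big|_{y_j},\qquad \kappa=\max_j\kappa_j ,
$$

with $\kappa=0$ if there are no such points. Define $\mathcal Z_j=\kappa_j^{1/3}\mathcal Z$ at a local maximum and $\mathcal Z_j=-\kappa_j^{1/3}\overline{\mathcal Z}$ at a local minimum.

**Theorem 2.** *Fix a black hole (2.1), a vector $q$, a mass $m_p\ge0$ and a multipole $\ell\ge0$.*

*(a) For each $j$ and each $\zeta\in\mathcal Z_j$, there is a growing mode for all large $\lambda$, with*

$$
\omega=\lambda u_j+\lambda^{1/3}\zeta+o(\lambda^{1/3}).
$$

*(b) The constant $\gamma_*$ is finite, and*

$$
\lim_{\lambda\to\infty}\frac{\Gamma_\ell(\lambda)}{\lambda^{1/3}}=\gamma_*\,\kappa^{1/3}. \tag{4.1}
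$$

Multipoles that increase with $\lambda$ cannot improve on this exponent.

**Theorem 3.** *There is a constant $K$, depending only on the black hole, $q$ and $m_p$, such that*

$$
\Gamma_\ell(\lambda)\le\max(K\lambda^{1/3},K^2)\qquad\text{for all }\ell\ge0,\ \lambda>0 .
$$

**Corollary.** *Suppose that two nonzero charges of the black hole differ. Then there is a nonempty open cone of vectors $q$ such that, for every $m_p\ge0$, the following hold as $\lambda\to\infty$.*

- *In each multipole, the number of growing modes tends to infinity.*
- *The overall growth rate $\sup_\ell\Gamma_\ell(\lambda)$ lies between two positive multiples of $\lambda^{1/3}$.*

*If all nonzero charges are equal, then $\Gamma_\ell=o(\lambda^{1/3})$ for every $q$, $m_p$ and $\ell$.*

*Proof.* Suppose $p_1\ne p_2$ are positive, and choose any $r_0>\mu$. Take

$$
q_1e_1=(r_0+p_1)^2,\qquad q_2e_2=-(r_0+p_2)^2,\qquad q_3=q_4=0 .
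$$

At $r_0$ we have $u_r=0$ and $u_{rr}=2/(r_0+p_1)-2/(r_0+p_2)\ne0$. A nondegenerate critical point persists when $q$ is perturbed or rescaled. Theorems 1–3 now give the first assertion.

If all nonzero $p_i$ equal $p$, then $u$ is a multiple of $1/(r+p)$, so $\kappa=0$. ∎

Thus, when all four charges are nonzero, RN is the only member of the family without this fast instability.

### 4.2 Localization at the extrema

In the variable $s=\lambda^{1/3}y$, equation (2.2) reads $P\psi=0$, where

$$
P=\partial_s^2+w^2-\lambda^{-2/3}V,\qquad w=\lambda^{-1/3}(\omega-\lambda u)=a(s)+i\gamma .
$$

Here $\gamma=\lambda^{-1/3}\mathrm{Im}\,\omega$, and

$$
a'=-\lambda^{1/3}u_y,\qquad a''=-u_{yy},\qquad a'''=O(\lambda^{-1/3}).
$$

We use the quantities $\rho$ and $\mathcal N$ of (3.4) for this $w$.

**Lemma 2.** *Let $\lambda_n\to\infty$ and $\gamma_n\ge\delta>0$. Suppose that $\psi_n\in H^2(\mathbb R)$ satisfy $\sup\mathcal N[\psi_n]=1$ and $\sup|P_n\psi_n|\to0$. Then, for some $j$ and along a subsequence, $\lambda_n^{-1/3}(\omega_n-\lambda_nu_j)$ converges to a point of $\mathcal Z_j$.*

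*Proof.* Move the origin of $s$ to a point $\hat y_n$ at which $\mathcal N[\psi_n]\ge\frac12$. Along a subsequence, $-u_{yy}(\hat y_n)/2\to k$. Then, in $C^1$ on compact sets,

$$
a_n(s)=\alpha_n+E_ns+ks^2+o(1).
$$

We pass to further subsequences as needed.

*Case A: $k\ne0$, and $\alpha_n,E_n,\gamma_n$ are bounded.*

Since $u_{yy}\to0$ at both ends, the points $\hat y_n$ stay in a compact set. Since $u_y(\hat y_n)=O(\lambda_n^{-1/3})$, they lie within $O(\lambda_n^{-1/3})$ of a nondegenerate critical point $y_j$.

Shift the origin to $y_j$, which is a bounded shift in $s$. Then $w_n\to\zeta+ks^2$, where $\zeta=\lim\lambda_n^{-1/3}(\omega_n-\lambda_nu_j)$ and $\mathrm{Im}\,\zeta\ge\delta$. The functions $\psi_n$ converge locally in $C^1$ to a nonzero solution of

$$
\psi''+(\zeta+ks^2)^2\psi=0,\qquad |\psi|^2\le|\zeta+ks^2|^{-1}.
$$

This solution is in $L^2$. At a maximum $k=\kappa_j$, and at a minimum $k=-\kappa_j$. Rescaling $s$, and conjugating the equation in the second case, gives $\zeta\in\mathcal Z_j$.

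*Case B: Case A does not occur along any subsequence.*

We derive a contradiction by changing variables to make the field uniform. Along a subsequence, one of the three conditions below holds. Define $\xi_n(s)$ and a real linear function $b_n(\xi)$ accordingly.

1. If $k=0$ or $\gamma_n\to\infty$, set $\xi_n=s$ and $b_n=\alpha_n+E_n\xi$.

2. If $|E_n|\to\infty$ and $s_n=-\alpha_n/E_n$ is bounded, set
$$
\xi_n=s+\frac{k(s-s_n)^2}{3E_n},\qquad b_n=\alpha_n+E_n\xi+ks_n(2\xi-s_n).
$$

3. If $|\alpha_n|\to\infty$ and $E_n/\alpha_n\to0$, set
$$
\xi_n=s+\frac{ks^3}{3\alpha_n},\qquad b_n=\alpha_n+E_n\xi .
$$

In each case $\xi_n\to s$ in $C^3$ on compact sets. In cases 2 and 3, direct expansion gives $\xi_n'\,b_n(\xi_n)=\alpha_n+E_ns+ks^2+o(1)$. With $\tilde w_n=b_n+i\gamma_n$, we therefore have in all three cases

$$
w_n/\xi_n'=\tilde w_n(\xi_n)+o(\gamma_n), \tag{4.2}
$$

locally uniformly.

Let $\tilde\rho_n$ and $\tilde{\mathcal N}$ be given by (3.4) for $\tilde w_n$, in the variable $\xi$. Equation (4.2) gives $|\tilde w_n|/|w_n|\to1$. The difference $b_n'-a_n'$ is locally $o(1)$ if $k=0$. If $k\ne0$, it is locally bounded, while $\rho_n\to\infty$. Hence $\tilde\rho_n/\rho_n\to1$ locally uniformly.

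Put $\tilde\psi_n=\xi_n'^{1/2}\psi_n$. Then $\tilde{\mathcal N}[\tilde\psi_n]=\mathcal N[\psi_n]+o(1)$ locally uniformly. Dropping the index $n$,

$$
(\partial_\xi^2+\tilde w^2)\tilde\psi=\xi'^{-3/2}P\psi+\Big[\tilde w^2-\frac{w^2}{\xi'^2}+\frac{\lambda^{-2/3}V+\frac12\{\xi,s\}}{\xi'^2}\Big]\tilde\psi .
$$

By (4.2) and $\tilde\rho\ge|\tilde w|\ge\gamma\ge\delta$, the bracket is $o(\gamma\tilde\rho)$.

Apply Lemma 1 on an interval of fixed half-length $T$ centred at $\xi_n(0)$. It gives $\frac12\le Ce^{-\delta T}+o(1)$, with $C$ independent of $T$. This is false for large $T$. ∎

### 4.3 Proof of Theorem 2

*Existence.* Fix $\zeta_0\in\mathcal Z_j$, and place the origin of $s$ at $y_j$. Write $P_\zeta$ for the operator $P$ at $\omega=\lambda u_j+\lambda^{1/3}\zeta$.

Let $D$ be a closed disc in the upper half-plane, centred at $\zeta_0$, whose boundary avoids all the sets $\mathcal Z_i$. By discreteness, $D$ can be arbitrarily small. For all large $\lambda$,

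$$
\sup\mathcal N[\psi]\le C_D\sup|P_\zeta\psi|\qquad(\zeta\in\partial D,\ \psi\in H^2). \tag{4.3}
$$

Otherwise Lemma 2 would give $\lambda_n\to\infty$ and $\zeta_n\in\partial D$ such that $\lambda_n^{2/3}(u_j-u_i)+\zeta_n$ converges to a point of $\mathcal Z_i$. This forces $u_i=u_j$, and then $\partial D$ meets $\mathcal Z_i$, a contradiction.

The operator $P_\zeta:H^2\to L^2$ is Fredholm of index zero. Indeed, it is a compact perturbation of the operator whose coefficient is replaced on each half-line by its limit. Those limits are $\lambda^{-2/3}(\omega-\omega_c)^2$ and $\lambda^{-2/3}(\omega^2-m_p^2)$, and neither lies in $[0,\infty)$.

Suppose that, for arbitrarily large $\lambda$, no $\zeta\in D$ gives a growing mode. For these $\lambda$, the inverse $P_\zeta^{-1}$ exists and is analytic on $D$.

Let $f$ be the exponentially decaying solution of $f''+(\zeta_0\pm\kappa_js^2)^2f=0$, with the upper sign at a maximum. Normalize it by $f(s_1)=1$ at some point $s_1$. Cut it off smoothly on $R\le|s|\le R+1$ to obtain $f_R$, and put $F=P_{\zeta_0}f_R$. Then

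$$
\lim_{R\to\infty}\ \limsup_{\lambda\to\infty}\ \sup|F|=0 .
$$

The analytic function $\zeta\mapsto(P_\zeta^{-1}F)(s_1)$ equals $1$ at $\zeta_0$. On $\partial D$, by (4.3) and $\rho\ge\mathrm{Im}\,\zeta$, it is bounded by $C_D'\sup|F|$. For large $R$ and $\lambda$ this contradicts the maximum principle.

Thus $D$ contains a growing mode for all large $\lambda$. Shrinking $D$ proves (a), and hence

$$
\liminf_{\lambda\to\infty}\lambda^{-1/3}\Gamma_\ell\ge\kappa^{1/3}\,\mathrm{Im}\,z\qquad\text{for every }z\in\mathcal Z. \tag{4.4}
$$

*Upper bound.* Take any sequence of growing modes with $\lambda_n\to\infty$ and $\gamma_n$ bounded away from zero. By Lemma 2, a subsequence of $\gamma_n$ converges to $\kappa_j^{1/3}\mathrm{Im}\,z$ for some $j$ and some $z\in\mathcal Z$.

It follows that $\limsup\lambda^{-1/3}\Gamma_\ell$ is finite. It is zero if $\kappa=0$, and at most $\gamma_*\kappa^{1/3}$ otherwise. Applying (4.4) to any example with $\kappa>0$ shows that $\gamma_*<\infty$. The two bounds give (4.1). ∎

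### 4.4 An example

Take the extremal $(2,2)$ family of [1], with $\mu=0$ and $p_1=p_3>p_2=p_4$. Choose $q=(1,-1,0,0)$. Then

$$
u=\frac{(p_1-p_2)\,r}{(r+p_1)(r+p_2)},\qquad\omega_c=0 .
$$

The only critical point is a maximum at $r=\sqrt{p_1p_2}$, where

$$
u_1=\frac{\sqrt{p_1}-\sqrt{p_2}}{\sqrt{p_1}+\sqrt{p_2}},\qquad \kappa=\frac{(p_1-p_2)\sqrt{p_1p_2}}{(\sqrt{p_1}+\sqrt{p_2})^8}.
$$

The modes of Theorem 2 have $\mathrm{Re}\,\omega\sim\lambda u_1$, which exceeds both $m_p$ and $\omega_c$ at large $\lambda$. They exist for $m_p=0$, and they differ from the slowly growing modes computed in [1, 2].

Near the RN point, put $\epsilon=p_1/p_2-1$. Then (4.1) becomes

$$
\lim_{\lambda\to\infty}\frac{M\,\Gamma_\ell}{(\lambda M)^{1/3}}=\gamma_*\Big(\frac{\epsilon}{256}\Big)^{1/3}\big(1+O(\epsilon)\big).
$$

The coefficient thus vanishes only as the cube root of the charge asymmetry.

## 5 Conclusions

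We proved that every static STU black hole (2.1) with two different nonzero charges is unstable to suitably charged scalars. Neither extremality nor a scalar mass is needed. In each multipole the growth rate obeys (4.1), whose limit is independent of $\ell$ and $m_p$. The exponent $1/3$ remains optimal when all multipoles are taken together.

The results concern a linear test field, which need not belong to the supergravity spectrum. A nonzero limit in (4.1) requires scalar charges $q_i$ of both signs, since $u$ is otherwise monotonic. We have not computed the numerical value of $\gamma_*$ or the value of $\lambda$ at which the instability begins. The sharp coefficient for $\sup_\ell\Gamma_\ell$ and the nonlinear endpoint also remain open.

## Appendix A A proof of the uniform bound

We first treat a uniform field with an arbitrary transverse mass $\beta$. The proof uses the temporal gauge, as in the standard treatment of pair creation. Below, $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, and $\asymp$ means equality up to bounded factors.

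**Lemma 3.** *Let $w_0=\alpha+Es+iK$ and $\Omega=(-\partial_s^2+\beta^2+|E|+1)^{1/2}$, with $\alpha,E,\beta$ real. There are absolute constants $K_0$ and $C$ such that, for $K\ge K_0$ and smooth compactly supported $\psi$,*

$$
\|\Omega^{1/2}\psi\|+\|\Omega^{-1/2}w_0\psi\|\le\frac CK\,\|\Omega^{-1/2}F\|,\qquad F=(\partial_s^2+w_0^2-\beta^2)\psi .
$$

*Proof.* For $t\le0$, let $v(t,k)$ be the Fourier transform of $e^{-iw_0t}\psi$. With $p=k+Et$ and $b^2=p^2+\beta^2$, we have

$$
v=e^{(K-i\alpha)t}\hat\psi(p),\qquad \ddot v+b^2v=-e^{(K-i\alpha)t}\hat F(p).
$$

Put $\Lambda=|E|+1$. Choose a smooth function $0\le\vartheta\le1$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Define $\varpi>0$ by $\varpi^2=b^2+\Lambda\vartheta(b^2/\Lambda)$. Then

$$
\varpi^2\asymp b^2+\Lambda,\qquad|\dot\varpi|\le C|E|,\qquad|\ddot\varpi|\le CE^2/\varpi .
$$

The functions $\varpi^{-1/2}e^{\pm i\int\varpi\,dt}$ solve $\ddot v+(b^2+\mathcal R)v=0$, where $\mathcal R=\Lambda\vartheta-\varpi^{1/2}\partial_t^2\varpi^{-1/2}$. The error term satisfies

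$$
\frac{|\mathcal R|}\varpi\le\frac{C\Lambda^2}{\varpi^3}\le C\Big(1+\frac{E^2}{\varpi^3}\Big),\qquad \int_{\mathbb R}\frac{E^2}{\varpi^3}\,dt\le\frac{C|E|}\Lambda\le C .
$$

Let $I(t,k)=\varpi^{1/2}|v|+\varpi^{-1/2}|\dot v|$. Variation of constants in this basis and Gronwall's inequality give, with absolute constants,

$$
I(0,k)\le Ce^{C_1\tau}I(-\tau,k)+C\int_{-\tau}^0e^{(K-C_1)t}\,(\varpi^{-1/2}|\hat F|)(k+Et)\,dt .
$$

Also $I(-\tau,k)=e^{-K\tau}I(0,k-E\tau)$. Take $L^2$ norms in $k$, assume $K\ge2C_1$, and let $\tau\to\infty$. Since $\dot v(0,\cdot)$ is the transform of $-iw_0\psi$, the claim follows. ∎

**Proof of Theorem 3.** Let $K$ be large, and suppose that a growing mode has $\mathrm{Im}\,\omega\ge\max(K\lambda^{1/3},K^2)$. Put $h=K/\mathrm{Im}\,\omega$, so that

$$
h^3\lambda\le1,\qquad Kh\le1 .
$$

All constants below are independent of $K$, $\lambda$, $\ell$ and the mode.

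*Local form of the equation.* Let $J=\varrho/N$. For each base point $y_0$, define $\nu$, $s$ and $\chi$ by

$$
\nu=\frac{J(y)}{J(y_0)},\qquad \frac{dy}{ds}=h\nu,\qquad s(y_0)=0,\qquad \chi=\nu^{-1/2}\psi .
$$

This choice makes the centrifugal term constant. Equation (2.2) becomes

$$
\chi''+(w^2-\beta^2)\chi=B\chi,\qquad w=h\nu(\omega-\lambda u),\qquad\beta^2=\frac{h^2\ell(\ell+1)}{J(y_0)^2},
$$

where $B=h^2\nu^2V|_{\ell=0}-\frac12\{y,s\}$.

The derivatives of $\log J$ are bounded. On $|s|\le2$ we therefore have $\nu=1+O(h)$ and $B=O(h^2)$, uniformly in $y_0$. By (3.1), $|\mathrm{Re}\,\omega|\le\lambda\sup|u|$, so $(\mathrm{Re}\,w)''=O(h^3\lambda)$. Moreover, $\mathrm{Im}\,w=K\nu$ has derivative $O(Kh)$. Hence, with $\alpha=\mathrm{Re}\,w(0)$ and $E=\mathrm{Re}\,w'(0)$,

$$
w=w_0+d,\qquad w_0=\alpha+Es+iK,\qquad|d|+|d'|\le C\quad(|s|\le2). \tag{A.1}
$$

*Local norms.* Fix a smooth cutoff $\theta$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Define

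$$
X(y_0)=\|\Omega^{1/2}\theta\chi\|+\|\Omega^{-1/2}w_0\theta\chi\|,\qquad X_*=\sup_{y_0}X(y_0).
$$

For the given mode, $\alpha$, $E$ and $\beta$ are bounded functions of $y_0$, and $0\ne\psi\in H^2$. Thus $0<X_*<\infty$. The localized function satisfies

$$
(\partial_s^2+w_0^2-\beta^2)(\theta\chi)=2(\theta'\chi)'-\theta''\chi+(B-2dw_0-d^2)\theta\chi . \tag{A.2}
$$

Multiplication by a bounded Lipschitz function is bounded in the norms $\|\cdot\|$ and $\|\Omega\,\cdot\|$, uniformly in $E$ and $\beta$. By interpolation and duality, the same holds for $\|\Omega^{\pm1/2}\cdot\|$. Also $\Omega\ge1$, and $\Omega\ge|\partial_s|$. The $\|\Omega^{-1/2}\cdot\|$ norm of the right-hand side of (A.2) is therefore at most

$$
C\big(\|\Omega^{1/2}\theta'\chi\|+\|\theta''\chi\|+X(y_0)\big). \tag{A.3}
$$

*Comparison with neighbouring base points.* Consider the five base points located at $s=0,\pm\frac12,\pm1$. If $y_1$ is one of them and $\nu_1=\nu(y_1)=1+O(h)$, its data are

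$$
s^{(1)}=\nu_1\big(s-s(y_1)\big),\qquad \chi^{(1)}=\nu_1^{1/2}\chi,\qquad \beta^{(1)}=\beta/\nu_1,\qquad E^{(1)}=\nu_1^{-2}\big(E+O(1)\big).
$$

The last relation follows from (A.1). The norms $\|\Omega^{1/2}\cdot\|$ at $y_0$ and at $y_1$ are thus uniformly equivalent.

The five intervals on which the corresponding cutoffs equal $1$ cover $[-1,1]$ with uniform overlaps. A fixed partition of unity then bounds (A.3) by $CX_*$.

Lemma 3 now gives $X(y_0)\le CX_*/K$ for every $y_0$. Hence $X_*\le CX_*/K$, which is impossible once $K>C$. ∎
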